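\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\dimv}{\dim_{\mathrm v}}
\newcommand{\dimr}{\dim_{\mathrm r}}
\newcommand{\deltav}{\delta_{\mathrm v}}
\newcommand{\deltar}{\delta_{\mathrm r}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Trdeg}{Trdeg}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\rk}{rk}
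\DeclareMathOperator{\rr}{rr}

\title{Uniform Relations and the Transcendence Degree\\ over an Arbitrary Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kemper's transcendence degree of an algebra over a ring is defined by
equations with trailing coefficient~$1$. For a subfinite algebra over a
Noetherian Jacobson ring it equals the Krull dimension, whichever monomial
ordering is used. We show that a single equation can serve all orderings
at once, and we compute the resulting uniform transcendence degree for
every algebra over every ring. Over a Noetherian ring it agrees with
Kemper's, with no Jacobson or finiteness hypothesis. We also determine
exactly which base rings satisfy Kemper's theorem. Over $\ZZ$ the equation
can be given coefficients $0$ and $\pm1$, and for polynomial rings over
$\ZZ$ we find the order of magnitude of the degree needed for dependence.
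\end{abstract}

\section*{Introduction}

More than $\dim(A)$ elements of an affine algebra $A$ over a field always
satisfy a nontrivial equation. Over a ring, the useful equations are those
whose least monomial has coefficient~$1$. Lombardi~\cite{Lom} (see
also~\cite{CL}) showed that such equations, for the lexicographic ordering,
measure the Krull dimension of any ring. Kemper~\cite{Kem} used them to
define a transcendence degree, and proved that it recovers the dimension of
a subfinite algebra over a Noetherian Jacobson ring. His conjecture that
the ordering is irrelevant was proved by Kemper and Trung~\cite{KT}, even
for preorders. Without the Noetherian hypothesis the ordering does matter.
Kemper and Yengui~\cite{KY} found that graded rational orderings measure
the valuative dimension (see also~\cite{LNY}), and that irrational ones can
give larger or smaller values.

In these results the equation depends on the ordering, and the statements
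about algebras need a Noetherian Jacobson base ring and a subfinite
algebra. Our main result (Theorem~\ref{tMain}) removes both limitations. We
ask for an equation with coefficient~$1$ at \emph{every vertex of its
Newton polytope}, and determine, for any algebra over any ring, how many
elements force such an equation. In the situation of Kemper and Trung the
answer is still $\dim(A)+1$. For $\dim(A)+k$ elements one can even
prescribe the coefficients on all faces of dimension less than~$k$ of a
suitable polytope.

Section~\ref{sDefi} introduces the uniform transcendence degree and states
the main result, whose proof occupies Section~\ref{sProof}. In
Section~\ref{sFurther} we replace the hypothesis ``Noetherian Jacobson'' by
a necessary and sufficient one (Theorem~\ref{tExact}) and bound the degrees
of the equations over~$\ZZ$ (Theorem~\ref{tDegree}).

Several of the ideas have older sources. The link between valuations and
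relations with initial coefficient~$1$ goes back to Bieri and
Strebel~\cite{BS} and Bieri and Groves~\cite{BG};
Proposition~\ref{pValuation} is a version of it for total orderings. The
reduction to domains in its proof is taken from~\cite{KY}. We use the
compactness of the space of orderings, for which see Sikora~\cite{Sik}.
Lemma~\ref{lPolytope} is an elementary counterpart of the toric geometry
behind tropical compactifications~\cite{Tev}. The counting over $\ZZ$ is
the pigeonhole argument familiar from Siegel's lemma.

\section{A uniform transcendence degree}\label{sDefi}

Rings are commutative with~$1$, and algebras are nonzero. An $R$-algebra is
\textbf{subfinite} if it is a subalgebra of a finitely generated one. We
write $x^u=x_1^{u_1}\cdots x_n^{u_n}$, and likewise $a^u$. The
\textbf{exponents} of a polynomial $f$ are the $u$ for which $x^u$ has
nonzero coefficient. Their convex hull is the Newton polytope $\Newt(f)$.

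An \textbf{ordering} of $\ZZ^n$ is a total order compatible with addition.
Monomial orderings on $x_1,\dots,x_n$ are the orderings in which the unit
vectors are positive. As in~\cite{Kem}, we regard monomial orderings as
extended to $x_1,x_2,\ldots$, and $\lex$ is the lexicographic ordering with
$x_1>x_2>\cdots$. A monomial ordering is \textbf{rational} if, for each
$n$, it compares $u\in\ZZ^n$ by comparing $Mu$ lexicographically, where $M$
is an invertible rational matrix. It is \textbf{graded rational} if the
first row of $M$ can be taken positive.

We recall the definitions of~\cite{Kem}. A nonzero $f\in R[x_1,\dots,x_n]$
is \textbf{$\prec$-submonic} if its coefficient at its $\prec$-least
exponent is~$1$. A tuple $a\in A^n$ is \textbf{$\prec$-dependent} over $R$
if it is a zero of such an $f$, and \textbf{$\prec$-independent} otherwise.
The supremum of the lengths of $\prec$-independent tuples is
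$\trdeg_\prec(A:R)$. The supremum of the lengths of tuples that are
independent for all monomial orderings simultaneously is $\trdeg(A:R)$. The
empty tuple is independent, and ``$:R$'' is omitted if $A=R$.

\begin{defi}
A nonzero polynomial is \textbf{vertex-monic} if its coefficient at every
vertex of its Newton polytope is~$1$. The \textbf{uniform transcendence
degree} $\Trdeg(A:R)$ is the supremum of all $n$ such that some $a\in A^n$
is not a zero of any vertex-monic polynomial in $R[x_1,\dots,x_n]$.
\end{defi}

For $w\in\RR^n$, let $\prec_w$ compare by $\langle w,\cdot\rangle$ and
break ties lexicographically. Every vertex of $\Newt(f)$ is the least
exponent for some $\prec_w$. Conversely, the least exponent for any
ordering is a vertex, since it is not a rational convex combination of
larger ones. So vertex-monic means submonic for all orderings of $\ZZ^n$.
In particular,
\begin{equation}\label{eqChain}
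\trdeg(A:R)\le\trdeg_\prec(A:R)\le\Trdeg(A:R).
\end{equation}

Let $D$ be a domain. Its valuative dimension $\dimv(D)$ is the supremum of
the dimensions of the rings between $D$ and $\Quot(D)$. Equivalently, it is
the supremum of the ranks of the valuations of $\Quot(D)$ that are
nonnegative on $D$ (see~\cite[\S30]{Gil}). We write $\dimr(D)$ for the
supremum of the \emph{rational} ranks of these valuations. Thus
$\dim(D)\le\dimv(D)\le\dimr(D)$.

For a prime ideal $P$ of an $R$-algebra $A$, let $D(P)$ be the image of $R$
in $A/P$, and let $\tau(P)$ be the ordinary transcendence degree of
$\Quot(A/P)$ over $\Quot(D(P))$. Put
\[
\delta(A:R):=\sup\{\dim(D(P))+\tau(P)\mid P\text{ a minimal prime of }A\}.
\]
Define $\deltav(A:R)$ and $\deltar(A:R)$ in the same way, with $\dimv$ and
$\dimr$ in place of $\dim$. All these numbers may be infinite.

\begin{ex}
(1) The pair $(4,6)\in\ZZ^2$ is a zero of $x_2^2-9x_1$, which is submonic
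for $\lex$ but not for an ordering that first compares degrees. It is also
a zero of the vertex-monic polynomial $x_1-2x_1^2+x_1^3-3x_1x_2+x_2^2$.

(2) We have $\delta(R:R)=\dim(R)$ for every nonzero ring. On the other
hand, $\delta(\QQ:\ZZ_{(p)})=1$, although $\QQ$ is a finitely generated
$\ZZ_{(p)}$-algebra of dimension~$0$.

(3) A valuation domain $V$ with value group $\RR$ has $\dim(V)=\dimv(V)=1$
and $\dimr(V)=\infty$. Compare~\cite[Proposition~7]{KY}.
\end{ex}

The earlier results can be summarized as follows.

\begin{theorem}\label{tKnown}
Let $R$ be a nonzero ring.
\begin{enumerate}
\item \textup{\cite{Lom,CL}} $\trdeg_\lex(R)=\dim(R)$.
\item \textup{\cite{Kem}} If $R$ is Noetherian, then $\trdeg(R)=\dim(R)$.
If $R$ is also Jacobson and $A$ is subfinite, then
$\trdeg_\lex(A:R)=\dim(A)$, and for Noetherian $A$ also
$\trdeg(A:R)=\dim(A)$.
\item \textup{\cite{KT}} The equalities in \textup{(b)} hold with
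$\trdeg_\prec$ on the left, for every monomial ordering~$\prec$.
\item \textup{\cite[Theorems~4 and~6]{KY}} If $\prec$ is rational, then
$\trdeg_\prec(R)\ge\dim(R)$. If $\prec$ is graded rational and $R$ is a
domain, then $\trdeg_\prec(R)=\dimv(R)$.
\end{enumerate}
\end{theorem}

We can now state our main result. Its proof does not use
Theorem~\ref{tKnown}(c), which it contains.

\begin{theorem}\label{tMain}
Let $A$ be any algebra over a ring $R$.
\begin{enumerate}
\item With $\prec$ running through all monomial orderings,
\[
\Trdeg(A:R)=\sup\nolimits_\prec\trdeg_\prec(A:R)=\deltar(A:R).
\]
\item If $R$ is Noetherian, then for every monomial ordering $\prec$,
\[
\trdeg(A:R)=\trdeg_\prec(A:R)=\Trdeg(A:R)=\delta(A:R).
\]
This number is $\dim(A)$ if $A=R$, or if $R$ is Jacobson and $A$ is
subfinite.
\item Let $\Trdeg(A:R)$ be finite, $k\ge1$, $n=\Trdeg(A:R)+k$, and
$a\in A^n$. There is an $n$-dimensional lattice polytope
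$\Pi\subseteq\RR_{\ge0}^n$ with the following property. For any choice of
elements $c_u\in R$, indexed by the lattice points $u$ on the faces of
$\Pi$ of dimension less than $k$, some $f\in R[x_1,\dots,x_n]$ with
$f(a)=0$ has all its exponents in $\Pi$ and has coefficient $c_u$ at each
such~$u$.
\item If $R=\ZZ$ and $n>\delta(A:\ZZ)$, then every $a\in A^n$ is a zero of
a vertex-monic polynomial with all coefficients in $\{0,1,-1\}$.
\end{enumerate}
\end{theorem}

So any $\dim(R)+1$ elements of a Noetherian ring $R$ satisfy one equation
whose trailing and leading coefficients are~$1$ for every monomial
ordering. In a finitely generated ring, its remaining coefficients can be
taken to be $0$ or $\pm1$.

\section{Proof of the main theorem}\label{sProof}

We first translate independence into the existence of a valuation. Then we
merge the equations belonging to different orderings, and finally we treat
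the base ring~$\ZZ$.

Write $\rk$ and $\rr$ for the rank and the rational rank of an ordered
abelian group. Neither increases on passing to a subgroup. We need two
classical facts. If $v$ is a valuation of a field $L$ and $K\subseteq L$ is
a subfield over which $L$ has transcendence degree $\tau$, then
\begin{equation}\label{eqExtension}
\rr v(L^\times)\le\rr v(K^\times)+\tau
\quad\text{and}\quad
\rk v(L^\times)\le\rk v(K^\times)+\tau
\end{equation}
(see~\cite[Chapter~VI, \S10]{Bou}). Moreover, by
Abhyankar~\cite[Theorem~1]{Abh}, a valuation of the fraction field of a
Noetherian local domain that dominates this domain has rational rank at
most the dimension of the domain. Localizing at the center of a valuation,
we get
\begin{equation}\label{eqAbhyankar}
\dimr(D)=\dim(D)\quad\text{for every Noetherian domain }D.
\end{equation}

\begin{prop}\label{pValuation}
Let $\prec$ be an ordering of $\ZZ^n$. A tuple $a\in A^n$ is
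$\prec$-independent over $R$ if and only if there are a minimal prime $P$
of $A$ containing no $a_i$ and a valuation $v$ of $\Quot(A/P)$, nonnegative
on $D(P)$, such that $v(a^u)>0$ for all $u\succ0$.
\end{prop}

\begin{proof}
Suppose that $P$ and $v$ exist and that $f$ is $\prec$-submonic. The
trailing term of $f$, evaluated at $a$, has strictly smaller value than all
other terms. Hence $f(a)\notin P$.

Conversely, let $a$ be $\prec$-independent. Then
\[
S:=\{f(a)\mid f\in R[x_1,\dots,x_n]\text{ is $\prec$-submonic}\}
\]
is a multiplicative set that does not contain~$0$. So some prime ideal, and
hence some minimal prime $P$, is disjoint from $S$. As $a_i\in S$, the
$a_i$ are nonzero in $L:=\Quot(A/P)$. Let $J\subseteq L$ be the $D(P)$-span
of the $a^u$ with $u\succ0$. It is an ideal of the ring $B:=D(P)+J$.

Assume $1\in J$, say $1=\sum_{u\succ0}c_ua^u$ in $L$ with $c_u\in R$. If
all entries of $e\in\ZZ^n$ are large, then $x^e-\sum c_ux^{u+e}$ is a
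$\prec$-submonic polynomial whose value at $a$ lies in $P$. This
contradicts $S\cap P=\emptyset$. So $J$ is a proper ideal, and there is a
valuation ring of $L$ that contains $B$ and has $J$ in its maximal
ideal~\cite[Theorem~10.2]{Mat}. Its valuation has the required properties.
\end{proof}

\begin{cor}\label{cUpper}
If $a\in A^n$ is independent over $R$ for some ordering $\prec$ of $\ZZ^n$,
then $n\le\deltar(A:R)$. If $\prec$ is a rational monomial ordering, then
$n\le\deltav(A:R)$.
\end{cor}

\begin{proof}
With $P$ and $v$ as above, $u\mapsto v(a^u)$ embeds the ordered group
$(\ZZ^n,\prec)$ into the value group of $v$. This subgroup has rational
rank~$n$, and it has rank $n$ if $\prec$ is rational.
Apply~\eqref{eqExtension} with $K=\Quot(D(P))$.
\end{proof}

Lower bounds will come from the next lemma.

\begin{lemma}\label{lLower}
Let $P$ be a prime ideal of $A$, let $b\in D(P)^s$, and let
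$y_1,\dots,y_d\in A/P$ be algebraically independent over $\Quot(D(P))$. Let
$\prec$ be an ordering of $\ZZ^{s+d}$. If $b$ is independent over $D(P)$
for the restriction of $\prec$ to $\ZZ^s\times\{0\}$, then every lift of
$(b,y)$ to $A^{s+d}$ is $\prec$-independent over $R$. In particular,
\[
\trdeg(A:R)\ge\trdeg(D(P))+\tau(P).
\]
\end{lemma}

\begin{proof}
A $\prec$-submonic equation for a lift maps to a $\prec$-submonic
polynomial $f$ over $D(P)$ with $f(b,y)=0$. View $f$ as a polynomial in the
last $d$ variables. Its coefficients are polynomials in the first $s$
variables, and all of them vanish at $b$. The one that contains the
trailing term of $f$ is submonic for the restricted ordering, which is a
contradiction. The inequality follows because $A/P$ contains a
transcendence basis of its fraction field.
\end{proof}

We turn to the merging of equations. For a polytope $Q\subseteq\RR^n$ and
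$w\in\RR^n$, let $Q^w$ be the face on which $\langle w,\cdot\rangle$ is
minimal. For Minkowski sums we have $(Q_1+Q_2)^w=Q_1^w+Q_2^w$. More
precisely, if $q_i\in Q_i$, then $q_1+q_2$ lies in this face if and only if
$q_1\in Q_1^w$ and $q_2\in Q_2^w$.

\begin{lemma}\label{lPolytope}
Let $f_1,\dots,f_r$ be nonzero elements of an ideal
$I\subseteq R[x_1,\dots,x_n]$, and put
\[
\Pi:=2\bigl([0,1]^n+\Newt(f_1)+\dots+\Newt(f_r)\bigr).
\]
Let $k\ge1$. Assume that for every $w$ with $\dim(\Pi^w)<k$ there is an $i$
such that $\Newt(f_i)^w$ is a single point at which $f_i$ has
coefficient~$1$. Then $I$ contains a polynomial with exponents in $\Pi$ and
with arbitrarily prescribed coefficients at the lattice points on the faces
of dimension less than~$k$.
\end{lemma}

\begin{proof}
For $u\in\Pi$, let $\lambda(u)$ be the dimension of the smallest face
containing~$u$. For each lattice point $u\in\Pi$ with $\lambda(u)<k$, we
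construct $g_u\in I$ with exponents in $\Pi$ and coefficient $1$ at $u$,
such that every other exponent $u'$ of $g_u$ satisfies
$\lambda(u')>\lambda(u)$. This suffices, since adding multiples of the
$g_u$ in order of increasing $\lambda(u)$ adjusts one coefficient at a time
without disturbing the earlier ones.

Let $F=\Pi^w$ be the face that has $u$ in its relative interior. Choose $i$
as in the hypothesis, and write $\Delta=\Newt(f_i)$ and $\Delta^w=\{e\}$.
Because of the factor $2$ in the definition of $\Pi$, we have
\[
\Pi=\Delta+Q\quad\text{and}\quad Q=\Delta+Q'
\]
with polytopes $Q,Q'\subseteq\RR_{\ge0}^n$. Since $F=e+Q^w$, the lattice
point $u-e$ lies in the relative interior of $Q^w$. Put $g_u:=x^{u-e}f_i$.
This is an element of $I$ with exponents in $Q+\Delta=\Pi$ and coefficient
$1$ at~$u$.

Let $u'=(u-e)+e'$ be another exponent of $g_u$, so that
$e'\in\Delta\setminus\{e\}$. Let $G=\Pi^z$ be any face containing $u'$.
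Then $u-e\in Q^z$. So the face $Q^z$ meets the relative interior of $Q^w$,
and therefore $Q^w\subseteq Q^z$. For $q\in(Q')^w$ we obtain
$e+q\in Q^w\subseteq Q^z$, which forces $e\in\Delta^z$. Hence
\[
F=e+Q^w\subseteq\Delta^z+Q^z=G.
\]
But $u'\notin F$, because $\langle w,e'\rangle>\langle w,e\rangle$. So $F$
is a proper face of $G$, and $\lambda(u')>\lambda(u)$.
\end{proof}

\begin{prop}\label{pUniform}
If $a\in A^n$ is dependent over $R$ for every ordering of $\ZZ^n$, then $a$
is a zero of a vertex-monic polynomial over $R$.
\end{prop}

\begin{proof}
Identify an ordering with its set of positive elements. The orderings then
form a closed, hence compact, subset of $\{0,1\}^{\ZZ^n}$. The orderings
for which a given polynomial is submonic form an open subset, since this is
decided by finitely many comparisons. So the ideal $I$ of polynomials
vanishing at $a$ contains nonzero $f_1,\dots,f_r$ such that for every
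ordering some $f_i$ is submonic.

Form $\Pi$ as in Lemma~\ref{lPolytope}. If $\Pi^w$ is a point, then each
$\Newt(f_i)^w$ is a point, namely the $\prec_w$-least exponent of $f_i$.
Thus the lemma applies with $k=1$. Prescribing the coefficient $1$ at all
vertices of $\Pi$ gives a vertex-monic element of~$I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMain}(a), (b) and (c)]
(a) By \eqref{eqChain}, Proposition~\ref{pUniform} and
Corollary~\ref{cUpper},
\[
\sup\nolimits_\prec\trdeg_\prec(A:R)\le\Trdeg(A:R)\le\deltar(A:R).
\]
Now let $P$ be a minimal prime, put $D=D(P)$, and take nonnegative integers
$s\le\dimr(D)$ and $d\le\tau(P)$. Choose a valuation $v$ of $\Quot(D)$ that
is nonnegative on $D$ and has rational rank at least $s$. The values of the
nonzero elements of $D$ generate the value group. So there are
$b_1,\dots,b_s\in D$ with $\ZZ$-linearly independent values, which are
necessarily positive.

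Order the pairs $(u,u')\in\ZZ^s\times\ZZ^d$ by comparing $u'$
lexicographically and breaking ties by $v(b^u)$. This is a monomial
ordering $\prec$. By Proposition~\ref{pValuation}, $b$ is independent over
$D$ for its restriction to $\ZZ^s$. Lemma~\ref{lLower} gives
$\trdeg_\prec(A:R)\ge s+d$, which proves (a).

(b) Each $D(P)$ is Noetherian, so $\trdeg(D(P))=\dim(D(P))$ by
Theorem~\ref{tKnown}(b). Lemma~\ref{lLower}, \eqref{eqChain}, part (a) and
\eqref{eqAbhyankar} now give
\begin{align*}
\delta(A:R)&\le\trdeg(A:R)\le\trdeg_\prec(A:R)\\
&\le\Trdeg(A:R)=\deltar(A:R)=\delta(A:R).
\end{align*}
The last assertion follows from Theorem~\ref{tKnown}(b).

(c) For each $S\subseteq\{1,\dots,n\}$ with $|S|=n-k+1=\Trdeg(A:R)+1$,
choose a vertex-monic polynomial $f_S$ in the variables $x_i$, $i\in S$,
that vanishes at $a$. Form $\Pi$ from these polynomials as in
Lemma~\ref{lPolytope}.

Let $\dim(\Pi^w)<k$, and let $W\subseteq\RR^n$ be the linear space parallel
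to $\Pi^w$. Completing a basis of $W$ by unit vectors takes at least
$n-k+1$ of them. So there is an $S$ whose coordinate subspace $\RR^S$ meets
$W$ trivially. The face $\Newt(f_S)^w$ lies in $\RR^S$ and is a Minkowski
summand of $\Pi^w$, so the difference of any two of its points lies in
$\RR^S\cap W=\{0\}$. It is therefore a vertex, and $f_S$ has coefficient
$1$ there. Lemma~\ref{lPolytope} yields (c).
\end{proof}

For part (d), call a polynomial in $\ZZ[x_1,\dots,x_n]$ \textbf{flat} if it
is nonzero and has all coefficients in $\{0,1,-1\}$. For an integer
polynomial $g$, let $\|g\|$ be the sum of the absolute values of its
coefficients. This norm is submultiplicative. We write
$|u|=u_1+\dots+u_n$.

\begin{lemma}\label{lFlat}
Let $\Lambda$ be $\ZZ$ or $\FF_p$, and let $K$ be a finitely generated
field extension of $\Quot(\Lambda)$ of transcendence degree $m$. If
$n>\dim(\Lambda)+m$, then every $b\in K^n$ is a zero of a flat polynomial.
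\end{lemma}

\begin{proof}
Let $t=(t_1,\dots,t_m)$ be a transcendence basis. The regular
representation embeds $K$ into a matrix ring over $\Quot(\Lambda[t])$.
Write the image of $b_i$ as $B_i/g$, where $0\ne g\in\Lambda[t]$ and $B_i$
has entries in $\Lambda[t]$.

Let $E$ be a set of exponents $u\in\ZZ_{\ge0}^n$ with $|u|\le\ell$. The
element $\sum_{u\in E}b^u$ is determined by the matrix
$\sum_{u\in E}g^{\ell-|u|}B^u$. The entries of this matrix have degree
$O(\ell)$, so they involve $O(\ell^m)$ monomials. If $\Lambda=\ZZ$, they
have norm at most $2^{O(\ell)}$. Here the constants do not depend on $E$
or~$\ell$.

In both cases there are at most $2^{O(\ell^{m+\dim(\Lambda)})}$ such
matrices, and $m+\dim(\Lambda)\le n-1$. The number of sets $E$ is
$2^{\binom{\ell+n}{n}}\ge2^{\ell^n/n!}$. So for large $\ell$, two distinct
sets $E$ and $E'$ give the same element of $K$. Then
$\sum_{u\in E}x^u-\sum_{u\in E'}x^u$ is flat and vanishes at~$b$.
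\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMain}(d)]
By part (b), $\delta(A:\ZZ)=\Trdeg(A:\ZZ)$, and this does not increase on
passing to a subring. So we may assume $A=\ZZ[a_1,\dots,a_n]$. Then $A$ has
minimal primes $P_1,\dots,P_r$, with repetitions allowed, whose product is
zero.

Products of flat polynomials need not be flat. However, if $f$ and $g$ are
flat and $N>\deg(f)$, then
\begin{equation}\label{eqProduct}
f(x_1,\dots,x_n)\cdot g(x_1^N,\dots,x_n^N)
\end{equation}
is flat, since distinct pairs of monomials have distinct products.

We construct flat polynomials $f_j$ with $f_j(a)\in P_1\cdots P_j$,
starting from $f_0=1$. Given $f_{j-1}$, choose $N>\deg(f_{j-1})$.
Lemma~\ref{lFlat}, applied to $\Quot(A/P_j)$, provides a flat $g$ with
$g(a_1^N,\dots,a_n^N)\in P_j$. Let $f_j$ be the product~\eqref{eqProduct}
with $f=f_{j-1}$. In the end $f_r(a)=0$.

Finally, form \eqref{eqProduct} with $f=g=f_r$. The result is flat and
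vanishes at $a$. For every ordering its two factors have the same trailing
coefficient $\pm1$, so it is vertex-monic.
\end{proof}

\begin{rem}
(1) In Theorem~\ref{tMain}(c), faces of dimension $k$ can never be included
for all $a$. Put $s=n-k$. By part (a), there is a monomial ordering $\prec$
with a $\prec$-independent tuple $(a_1,\dots,a_s)$. Set
$a_{s+1}=\dots=a_n=1$. Given $\Pi$, project its lattice points to $\ZZ^s$
and let $e$ be the $\prec$-least image. Then $e$ is a vertex of the
projection of $\Pi$, so the fiber of $\Pi$ over $e$ is a face of dimension
at most~$k$. Prescribe $1$ at one lattice point of this face and $0$ at the
others. Setting $x_{s+1}=\dots=x_n=1$ in the resulting equation would make
$(a_1,\dots,a_s)$ dependent.

(2) Part (d) has no analogue over general Noetherian rings, even if $\pm1$
is replaced by arbitrary units. Heinzer and Roitman~\cite{HR} constructed a
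principal ideal domain $R$ of infinite transcendence degree over $\FF_2$
whose only unit is~$1$. Here $\Trdeg(R:R)=1$, but arbitrarily long tuples
satisfy no nontrivial equation whose nonzero coefficients are all units.
\end{rem}

\section{Applications and complements}\label{sFurther}

We begin by extending the theorem of Kemper and Yengui from rings to
algebras.

\begin{cor}
If $\prec$ is graded rational, then $\trdeg_\prec(A:R)=\deltav(A:R)$ for
every algebra $A$ over every ring $R$.
\end{cor}

\begin{proof}
Corollary~\ref{cUpper} gives ``$\le$''. For a minimal prime $P$ and an
integer $0\le d\le\tau(P)$, the ring $A/P$ contains a polynomial ring $C$
in $d$ variables over $D(P)$. Adjoining these variables to overrings of
$D(P)$ shows that $\dimv(C)\ge\dimv(D(P))+d$. A tuple from $C$ that is
$\prec$-independent over $C$ lifts to a tuple from $A$ that is
$\prec$-independent over $R$. So Theorem~\ref{tKnown}(d), applied to $C$,
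gives ``$\ge$''.
\end{proof}

Kemper~\cite{Kem} observed that his theorem fails over every ring that is
not Jacobson. This leaves open what the Noetherian hypothesis is needed
for. The answer rests on the following estimate.

\begin{lemma}\label{lGeneric}
Let $P$ be a minimal prime of a subfinite $R$-algebra $A$, and put
$D=D(P)$. There is a nonzero $b\in D$ with
\[
\dim(A)\ge\dim(D[b^{-1}])+\tau(P).
\]
\end{lemma}

\begin{proof}
Let $A\subseteq B$ with $B$ finitely generated. Since $P$ is minimal, any
prime of the nonzero ring $(A\setminus P)^{-1}B$ gives a prime of $B$ that
contracts to $P$. Factoring out these primes, we may assume that
$D\subseteq A\subseteq B$ are domains. Then $d:=\tau(P)$ is finite, and $A$
contains a polynomial ring $C=D[y_1,\dots,y_d]$.

Apply Noether normalization over $\Quot(C)$ and clear denominators. This
gives a nonzero $c\in C$ such that $B[c^{-1}]$ is integral over a
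polynomial ring over $C[c^{-1}]$. By lying over and going up, every chain
of primes of $C$ not containing $c$ is contracted from a chain in $B$.
Intersecting the latter with $A$ shows $\dim(A)\ge\dim(C[c^{-1}])$.

Let $b\in D$ be a nonzero coefficient of $c$, and let
$\mathfrak q_0\subsetneq\dots\subsetneq\mathfrak q_s$ be primes of $D$ not
containing $b$. The primes $\mathfrak q_iC$ do not contain $c$. The fiber
of $C[c^{-1}]$ over $\mathfrak q_s$ is the localization of
$\Quot(D/\mathfrak q_s)[y_1,\dots,y_d]$ at a nonzero element, so it has
dimension $d$. Hence the chain of the $\mathfrak q_iC$ can be prolonged by
$d$ steps, and $\dim(C[c^{-1}])\ge s+d$.
\end{proof}

\begin{theorem}\label{tExact}
Let $R$ be a ring. Let $D$ run through the quotients of $R$ by prime
ideals, and $b$ through the nonzero elements of $D$.
\begin{enumerate}
\item The following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $\trdeg_\lex(A:R)=\dim(A)$ for all finitely generated $A$.
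\item[\textup{(ii)}] $\dim(D[b^{-1}])=\dimv(D)$ for all $D$ and $b$.
\item[\textup{(iii)}] $\trdeg_\prec(A:R)=\dim(A)$ for all subfinite $A$ and
all rational $\prec$.
\item[\textup{(iv)}] $\dim(A)\le\dim(B)$ for all subfinite algebras
$A\subseteq B$.
\end{itemize}
\item The equality $\trdeg(A:R)=\dim(A)$ holds for all subfinite $A$ if and
only if \textup{(ii)} holds and $\trdeg(D)=\dim(D)$ for all $D$.
\item The equality $\Trdeg(A:R)=\dim(A)$ holds for all subfinite $A$ if and
only if $\dim(D[b^{-1}])=\dimr(D)$ for all $D$ and $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Assume (i). Let $E$ be a ring between $D$ and $\Quot(D)$, and let
$n\le\dim(E)$. By Theorem~\ref{tKnown}(a), some tuple in $E^n$ is
$\lex$-independent over $E$, hence over $R$. Its entries lie in
$D[(bc)^{-1}]$ for some nonzero $c\in D$. Therefore
\[
n\le\trdeg_\lex(D[(bc)^{-1}]:R)=\dim(D[(bc)^{-1}])\le\dim(D[b^{-1}]).
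\]
So $\dimv(D)\le\dim(D[b^{-1}])$. The reverse inequality holds by
definition, and (ii) follows.

Assume (ii). Theorem~\ref{tKnown}(d), Corollary~\ref{cUpper} and
Lemma~\ref{lGeneric} give
\[
\dim(A)\le\trdeg_\prec(A)\le\trdeg_\prec(A:R)\le\deltav(A:R)\le\dim(A),
\]
which is (iii). Next, (iii) implies (iv), since
$\trdeg_\lex(A:R)\le\trdeg_\lex(B:R)$.

Assume (iv). We always have $\dim(A)=\trdeg_\lex(A)\le\trdeg_\lex(A:R)$.
For the converse let $a\in A^n$ with $n>\dim(A)$. Then $n>\dim(R[a])$, so
$a$ satisfies a $\lex$-submonic equation over $R[a]$. As in~\cite{Kem},
replace each coefficient by a polynomial over $R$ that takes this value at
$a$, using $1$ for the trailing coefficient. The new monomials are
multiples of non-trailing ones, so the result is a $\lex$-submonic equation
over $R$. This proves (i).

(b) The equality for all subfinite $A$ implies (iv), hence (ii). For $A=D$
it says $\trdeg(D)=\dim(D)$. Conversely, the two conditions give
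$\trdeg(D)=\dimv(D)$, by taking $b=1$. Lemma~\ref{lLower} and
Corollary~\ref{cUpper} then yield
\[
\deltav(A:R)\le\trdeg(A:R)\le\trdeg_\lex(A:R)\le\deltav(A:R),
\]
and $\trdeg_\lex(A:R)=\dim(A)$ by (iii).

(c) By Theorem~\ref{tMain}(a), $\Trdeg(D[b^{-1}]:R)=\dimr(D)$, so the
condition is necessary. If it holds, then Lemma~\ref{lGeneric} gives
\[
\dim(A)\le\trdeg_\lex(A:R)\le\Trdeg(A:R)=\deltar(A:R)\le\dim(A).\qedhere
\]
\end{proof}

\begin{ex}
(1) All conditions of Theorem~\ref{tExact} hold if $R$ is integral over a
Noetherian Jacobson ring $R_0$, for instance if $R$ is the ring of all
algebraic integers. Indeed, let $D_0$ be the image of $R_0$ in $D$. The
element $b$ divides a nonzero $b_0\in D_0$. Since $R_0$ satisfies (i),
hence (ii), we obtain from \eqref{eqExtension} and \eqref{eqAbhyankar} that
\[
\dim(D[b^{-1}])\ge\dim(D[b_0^{-1}])=\dim(D_0[b_0^{-1}])=\dim(D_0)\ge\dimr(D).
\]
A valuation of $\Quot(D_0)$ that is nonnegative on $D_0$ extends to one of
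$\Quot(D)$ that is nonnegative on $D$. So Proposition~\ref{pValuation}
gives $\trdeg(D)\ge\trdeg(D_0)=\dim(D_0)=\dim(D)$, and the reverse
inequality holds by Theorem~\ref{tKnown}(a).

(2) The non-Noetherian ring
$R=\{f\in\QQ[t]\mid f(\ZZ)\subseteq\ZZ\}$ satisfies the condition in (c),
and therefore those in (a). If $D$ has characteristic $p$, then $D=\FF_p$,
because $f^p-f\in pR$ for all $f\in R$. Otherwise $D=R$, or $D$ is the
image of $R$ in a number field $\QQ(\alpha)$ under $t\mapsto\alpha$. By
\eqref{eqExtension}, $\dimr(D)$ is at most $2$ or $1$, respectively.

In the first case, choose an integer $j$ and a prime number $p\nmid b(j)$.
The primes $\{0\}\subsetneq\{f\mid f(j)=0\}\subsetneq\{f\mid f(j)\in p\ZZ\}$
do not contain $b$. In the second case, embed $\QQ(\alpha)$ into some
$\QQ_p$ so that $\alpha$ is integral and $b$ is a unit; almost every
completely split prime will do. Since elements of $R$ map $\ZZ_p$ to
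$\ZZ_p$, we get $D[b^{-1}]\subseteq\ZZ_p$, so $D[b^{-1}]$ is not a field.

(3) The Jacobson property alone is not enough. Let $R=\ZZ+t\,\QQ[t]$. Its
primes containing $t$ correspond to the primes of $R/t\,\QQ[t]=\ZZ$. Its
other nonzero primes are the kernels of the surjections onto the fields
$\QQ[t]/(q)$, with $q$ irreducible and $q(0)\ne0$, and they intersect in
zero. So $R$ is Jacobson. But $\dim(R)\ge2$ and $\dim(R[t^{-1}])=1$, so
(ii) fails.
\end{ex}

Our last result concerns the size of the equations. Over a field, Perron's
theorem gives an equation of degree at most $d^m$ between $m+1$ polynomials
of degree $d$ in $m$ variables (see~\cite{Plo}). Its arithmetic version
in~\cite{DKS} also bounds the height of this equation, but does not make it
submonic. A submonic equation over $\ZZ$ needs one more polynomial in
general, and its degree depends on the size of the coefficients.

\begin{theorem}\label{tDegree}
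Let $m,d\ge1$ and $h\ge2$ be integers, and put $n=m+2$. Consider
$a_1,\dots,a_n\in\ZZ[t_1,\dots,t_m]$ with $\deg(a_i)\le d$ and
$\|a_i\|\le2^h$.
\begin{enumerate}
\item The $a_i$ satisfy a flat polynomial $f$ with
\[
\deg(f)\le(m+1)(m+2)(h+1)\,d^m.
\]
For every ordering, $f$ or $-f$ is submonic.
\item The $a_i$ can be chosen so that every $\lex$-submonic equation for
them over $\ZZ$ has degree at least $(h-1)\,d^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $\ell=(m+1)(m+2)(h+1)d^m$ and $M=\binom{\ell+n}{n}$. Consider the
sums $\sum_{u\in E}a^u$, where $E$ runs through the $2^M$ sets of exponents
with $|u|\le\ell$. They have degree at most $d\ell$, so they involve at
most
\[
\binom{d\ell+m}{m}\le d^m\binom{\ell+m}{m}
\]
monomials in the $t_j$. As $E$ varies, the coefficient of a fixed monomial
ranges over an interval of length at most
$\sum_{|u|\le\ell}\|a^u\|\le M2^{h\ell}$. Since $M<2^{\ell+n}$, it takes at
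most $2^{(h+1)(\ell+n)}$ values. So the binary logarithm of the number of
distinct sums is at most
\[
(h+1)(\ell+n)\,d^m\binom{\ell+m}{m}
=\frac{\ell\,(\ell+m+2)}{(m+1)(m+2)}\binom{\ell+m}{m}
<\binom{\ell+m+2}{m+2}=M.
\]
Two distinct sets therefore give the same sum, and subtracting yields $f$.

(b) Put $N=(h-1)d^m$ and
\[
a_1=t_1-2^{h-1},\quad a_i=t_i-t_{i-1}^d\ \ (2\le i\le m),\quad
a_{m+1}=t_m^d,\quad a_{m+2}=2.
\]
Then $\ZZ[t_1,\dots,t_m]$ is a polynomial ring in $a_1,\dots,a_m$, and the
constant term of $a_{m+1}$ with respect to these variables is $2^N$.

Let $f$ be $\lex$-submonic with $f(a)=0$, and let $(u,\alpha,\beta)$ be its
least exponent, where $u\in\ZZ_{\ge0}^m$. A term of $f$ with exponent
$(u',\alpha',\beta')$ can contribute to the coefficient of
$a_1^{u_1}\cdots a_m^{u_m}$ in $f(a)$ only if $u'\le u$ componentwise. As
$u'\ge_\lex u$, this forces $u'=u$. Writing $c_{\alpha',\beta'}$ for the
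coefficient of $f$ at $(u,\alpha',\beta')$, we obtain
\[
\sum_{(\alpha',\beta')\ge_\lex(\alpha,\beta)}
c_{\alpha',\beta'}\,2^{N\alpha'+\beta'}=0,
\qquad c_{\alpha,\beta}=1.
\]
If $\beta<N$, then every summand other than $2^{N\alpha+\beta}$ is
divisible by $2^{N\alpha+\beta+1}$, which is impossible. So
$\deg(f)\ge\beta\ge N$.
\end{proof}

For $m=1$, this says that three polynomials in $\ZZ[t]$ satisfy a flat
equation of degree at most $6(h+1)d$. These are the triples that were
tested by computer in~\cite{Kem}. For general $m$, the two bounds differ by
a factor of at most $3(m+1)(m+2)$. We do not know the correct dependence
on~$m$.

\end{document}
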